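# Thirty-six Horn clauses for the Fusion Calculus: an exact and fully abstract encoding by Hoare synchronization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lanese and Montanari translated a fragment of the Fusion Calculus into Synchronized Hyperedge Replacement with Hoare synchronization (HSHR), and from there into a transactional form of logic programming. Their theorem covers closed processes without match or mismatch, and it needs an external restriction on HSHR transitions. We remove these restrictions. Our translation handles open processes with match, mismatch and unguarded choice. It is a strong bisimulation for unrestricted HSHR and is fully abstract for hyperequivalence. One fixed set of 36 productions serves for all processes. Read as Horn clauses, these productions are correct under ordinary SLD resolution. We also prove that no translation can be homomorphic for parallel composition.

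## 1. Introduction

### Previous results

To my knowledge, the best known encoding of the Fusion Calculus [6] into HSHR is that of Lanese and Montanari [1, Theorems 1 and 2]; see also [4]. It has the following limitations.

- It covers only reductions of closed processes, and no behavioural equivalence is treated.
- Sums are guarded, and match and mismatch are excluded. Match is left as future work, with the suggestion that it requires extending SHR with unique identifiers.
- Completeness holds only for transitions that use exactly two communication productions or one fusion production. This condition is imposed from outside HSHR.
- The target of a transition is a translated process only up to equivalence of routing subgraphs ("amoeboids") and up to disconnected garbage.
- The productions depend on the process.
- The passage to logic programming [1, Theorems 4 and 5] uses a transaction mechanism.

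Labelled Fusion transitions were treated in [2], but for SHR with *Milner* synchronization, where binary communication is primitive. The two synchronization models are compared in [3].

Other precise encodings have different targets. Examples are the fully abstract embedding into explicit fusions [7], double-pushout rewriting for the solo calculus [8], CCS into CSP [9], and the π-calculus into extensions of CCS [10].

### New results

A *configuration* $(\Gamma,P)$ is a process $P$ with a finite set of names $\Gamma\supseteq\mathrm{fn}(P)$. Its *moves*, defined in Section 5, are the labelled transitions of $P$ and the identifications of two names of $\Gamma$ by the environment. For $\Gamma=\emptyset$ the moves are just the reductions.

**Theorem 1.** Fix finitely many processes of the polyadic Fusion Calculus with match, mismatch, arbitrary sums and guarded recursion. They lie in a class $\mathcal C$, closed under transitions, substitution, parallel composition and scope, that has two translations $[\![P]\!]_\Gamma$ into HSHR.

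- The *compact* translation has one edge for each parallel component, top-level scope and name of $\Gamma$, plus one further edge. Its finite set of productions depends on $\mathcal C$.
- The *universal* translation is larger by at most a factor depending only on $\mathcal C$. It uses a set $\mathcal U$ of **36 productions that is independent of $\mathcal C$**.

Both translations have the following properties.

1. **Exactness.** Every move is matched by one HSHR transition, and *every* non-idle HSHR transition is matched by one move. The target graph is the translation of the target configuration, up to structural congruence and the order in which components are listed.
2. **Full abstraction.** $P$ and $Q$ are hyperequivalent if and only if $[\![P]\!]_\Gamma$ and $[\![Q]\!]_\Gamma$ are strongly bisimilar.
3. **No transactions.** Read the productions as Horn clauses. The goals without function symbols reachable from $[\![P]\!]_\Gamma$ by ordinary SLD resolution are, up to renaming, exactly the graphs reachable by HSHR transitions.

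The proof goes through a more general result (Theorem 2): $\mathcal U$ simulates, step for step, every finite system of multiset rewriting rules with creation and merging of names.

The translations are compositional below a top-level context. They thread a bus through parallel components and keep an edge for each scope. Section 7 shows that parallel composition and scope cannot be translated naively, and that any exact translation must put independent reductions in conflict.

There are two costs. Every non-idle transition involves all edges. Also, the number of compact productions and the size factor of the universal translation are not polynomially bounded in the size of the source.

**Borrowed ideas.** I use skeleton labels and the production-to-clause translation from [1], multiset rewriting in the style of [11, 12], and Milner's commitments [13]. The bus adapts the short-circuit technique of concurrent logic programming [14]. Section 4 is in the spirit of Lafont's interaction combinators [15] and von Neumann's copying of passive descriptions. Section 7 adapts Angluin's lifting argument [16] and the self-synchronization tests used in separation results such as [17].

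## 2. HSHR

A *graph* is a finite multiset of edges $L(x_1,\dots,x_n)$. The $x_i$ are *nodes*, and the argument positions are *tentacles*. Each action has an arity, and the special action $\epsilon$ has arity 0. We write a production as
$$L(x_1{:}\,a_1\langle\tilde y_1\rangle,\dots,x_n{:}\,a_n\langle\tilde y_n\rangle)\to F .$$
Tentacle $i$ exposes the action $a_i$ with the references $\tilde y_i$, and the edge is replaced by the graph $F$. A repetition among the $x_i$ expresses the node merging $\pi$ of [1]. Every label also has an *idle* production, which exposes $\epsilon$ everywhere and keeps the edge.

A transition of a graph is obtained as follows.

1. Choose a production for each edge, with variables renamed apart. The choice must be *consistent*: tentacles on the same node expose the same action.
2. For any two tentacles $x{:}\,a\langle\tilde y\rangle$ and $x'{:}\,a\langle\tilde y'\rangle$ on the same node, identify $x$ with $x'$ and $\tilde y$ with $\tilde y'$.
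3. The target is the union of the right-hand sides modulo these identifications. Each old node becomes the class of its tentacle variables.

This is the normal form of the inference rules of [1], established there in the proof of Lemma 5. A transition is *idle* if every edge is idle in it.

For observation we distinguish a set $\Delta$ of *interface* nodes, as in SHR with restriction [5]. The other nodes are hidden. They are taken up to renaming and are dropped when isolated. Hiding does not affect which choices are consistent. Interface nodes are never isolated in our translations.

In a transition, a class containing interface nodes is named by any one of them. Other classes receive distinct names outside $\Delta$. The *label* consists of the resulting map $\pi:\Delta\to\Delta$ and the actions and references exposed on $\Delta$. The new interface is $\Delta\pi$ together with those references. *Bisimilarity* is ordinary strong bisimilarity for these labels.

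Call a set of productions *total* if none of them uses $\epsilon$; the implicit idle productions are not counted.

**Fact A.** With total productions, no edge of a connected graph is idle in a non-idle transition.

Indeed, an idle edge cannot share a node with a non-idle one.

## 3. Simulating rule systems

### Rule systems

Fix a finite ranked alphabet containing two unary labels $\mathsf{pub}$ and $\mathsf{priv}$. Atoms with these labels are *declarations*. A *state* $M$ is a finite multiset of atoms in which every name that occurs has exactly one declaration. Write $\mathrm n(M)$ for its names and $\Gamma(M)$ for its public names. States are taken up to renaming of private names.

A *rule* is a tuple $\rho=(H,\sigma,a\langle\tilde y\rangle,B)$. Here $H\neq\emptyset$ and $B$ are states with fixed names, $\sigma:\mathrm n(H)\to\mathrm n(H)$ is idempotent, and
$$\mathrm n(B)\cap\mathrm n(H)=\mathrm n(H)\sigma,\qquad \Gamma(H)\sigma\subseteq\Gamma(H),\qquad \Gamma(B)=\Gamma(H)\sigma\cup\tilde y .$$
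If $M=H\uplus R$ is a state that contains no name of $\mathrm n(B)\setminus\mathrm n(H)$, the rule gives the *step*
$$M\xrightarrow{\ a\langle\tilde y\rangle,\ \sigma|_{\Gamma(M)}\ }B\uplus R\sigma .$$
The target is again a state. Note that distinct names of $H$ are distinct names of $M$.

A *finite rule system* is a set of rules that is closed under injective renaming and finite up to it. We also require closure under change of representatives. That is, $\sigma,\tilde y,B$ may be replaced by $\sigma',\tilde y\sigma',B\sigma'$ whenever $\sigma'$ is idempotent, has the same kernel as $\sigma$, and maps $\Gamma(H)$ into itself.

A set of productions *realizes* a rule system if each ordering $w$ of each state $M$ has a graph, its *layout*, with these properties.

- The interface is $\Gamma(M)$ together with a fixed set of observation nodes.
- For each set of public names, step labels are coded injectively as labels different from the idle label.
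- For every step from $M$ to $M'$, each layout of $M$ has a transition with the coded label to a layout of $M'$.
- Every non-idle transition of a layout of $M$ arises in this way.

**Theorem 2.** Every finite rule system is realized

(a) by a finite total set of productions, with connected layouts of $|w|+1$ edges;

(b) by the fixed total set $\mathcal U$ of Section 4, with connected layouts of at most $c(|w|+1)$ edges, where $c$ depends only on the rule system.

### Proof of Theorem 2(a)

Hoare synchronization cannot directly check that two tentacles are on the same node. We therefore let each declaration put a colour on its name, and use a bus to ensure that each nonzero colour is issued at most once. Two tentacles that see the same nonzero colour must then be on the same node.

**Layouts.** A name $x$ is represented by a *handle* node $x$ and a hidden *probe* node $\hat x$. Between bus nodes $l$ and $r$, a declaration $D(x)$ becomes the *cell* $D(l,r,\hat x,x)$. Any other atom $L(x_1,\dots,x_n)$ becomes the cell $L(l,r,\hat x_1,\dots,\hat x_n)$.

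For $w=A_1\cdots A_n$, let $\mathrm{ch}(w;b_0,b_n)$ consist of the cells of the $A_i$, where $A_i$ lies between $b_{i-1}$ and $b_i$ and the bus nodes are distinct. If $w$ is empty, the two ends coincide. The layout is
$$G(w)=\mathsf{Root}(o,b_0,b_n)\mid \mathrm{ch}(w;b_0,b_n),$$
with interface $\{o\}\cup\Gamma(M)$.

**Productions.** Pick one rule from each renaming class. For such a rule $\rho$, list the atoms of $H$ as $(h_i)_{i\in I}$ and its names as $v_1,\dots,v_k$, and fix an order on $B$. Let $K\ge1$ bound $k$ over all rules.

The actions are the observable actions $a$, the *colours* $0,\dots,K$ of arity 0, and the *bus actions* $[\rho,J]$ of arity $2k$, for $J\subseteq I$.

Let $\tilde z=\hat z_1,z_1,\dots,\hat z_k,z_k$ be distinct variables, and abbreviate $[\rho,J]\langle\tilde z\rangle$ to $\beta_J$. Put $\tilde v=\widehat{v_1\sigma},v_1\sigma,\dots,\widehat{v_k\sigma},v_k\sigma$. Each rule contributes four kinds of productions.

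*Root.*
$$\mathsf{Root}(o{:}\,a\langle\tilde y\rangle,\ l{:}\,[\rho,\emptyset]\langle\tilde v\rangle,\ r{:}\,[\rho,I]\langle\tilde v\rangle)\to\mathsf{Root}(o,l',r)\mid\mathrm{ch}(B;l',l).$$

*Skip.* For every cell label $L$ and every $J$,
$$L(l{:}\,\beta_J,\ r{:}\,\beta_J,\ x_1{:}\,c_1,\dots,x_n{:}\,c_n)\to L(l,r,x_1,\dots,x_n).$$
The colours are arbitrary, except that both are 0 if $L$ is a declaration label.

*Take.* For $i\notin J$, where $h_i=L(v_{j_1},\dots,v_{j_n})$ is not a declaration,
$$L(b{:}\,\beta_J,\ b{:}\,\beta_{J\cup\{i\}},\ x_1{:}\,j_1,\dots,x_n{:}\,j_n)\to nil .$$

*Claim.* For $i\notin J$, where $h_i=D(v_j)$ is a declaration,
$$D(b{:}\,\beta_J,\ b{:}\,\beta_{J\cup\{i\}},\ \hat z_j{:}\,j,\ z_j{:}\,0)\to nil .$$

This set of productions is finite and total.

A *match* in $w$ consists of a chosen rule $\rho$ and injections $\mu:\mathrm n(H)\to\mathrm n(M)$ and $\iota:I\to\{1,\dots,n\}$ such that $A_{\iota(i)}=h_i\mu$ for all $i\in I$.

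**Lemma 3.** The consistent non-idle choices on $G(w)$ correspond bijectively to the matches in $w$.

*Proof.* Take such a choice. By Fact A, no edge is idle. Consistency on the bus forces all edges to use productions of the same rule $\rho$.

Along the bus, $J$ grows from $\emptyset$ to $I$. Each Take or Claim adds one new index, and Skip adds none. Hence each $i\in I$ is added by exactly one cell $\iota(i)$. The map $\iota$ is injective, and $A_{\iota(i)}$ has the same label as $h_i$.

Let $\mu(v_j)$ be the name whose declaration cell claims the declaration of $v_j$. Each name of $M$ has exactly one declaration. Therefore $\mu$ is injective, the probe of $\mu(v_j)$ has colour $j$, and all other probes have colour 0. The colours demanded by Take now force $A_{\iota(i)}=h_i\mu$.

Conversely, a match determines the bus actions and colours just described. These determine one production for each edge, and that choice is consistent. ∎

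It remains to compute the transition belonging to a match. All reference vectors on the bus are identified componentwise. The root puts the probe and handle of $v_j\sigma$ in the $j$-th pair of positions. The claiming cell puts the probe and handle of $\mu(v_j)$ there. No other production constrains these positions.

Thus the nodes of $\mu(v_i)$ and $\mu(v_j)$ are merged exactly when $v_i\sigma=v_j\sigma$, and they become the corresponding nodes of $B$. The other names of $B$ are new. Each matched cell disappears, and its two bus nodes are merged. The cells of $B$ are inserted at the front of the chain.

Rename the rule along $\mu$. The target is then $G(w')$, where $w'$ is $B$ followed by the unmatched atoms with $\sigma$ applied. This is a layout of $B\uplus R\sigma$. The label has $a\langle\tilde y\rangle$ on $o$, colour 0 on each public handle, and $\pi=\sigma$ on $\Gamma(M)$. The freedom in naming classes is exactly the freedom to rename private and new names and to change representatives.

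Every step comes from a match and every match gives a step, so part (a) follows. ∎

## 4. Thirty-six productions

We now move the rules out of the productions and into the graph.

The actions of $\mathcal U$ are the bits $0$ and $1$, of arity 0, and $\mathsf{ref}$, of arity 1. Below, $\kappa,\beta,\beta'$ range over bits, and "self" is the rewritten edge on its own nodes.

| Left-hand side | Right-hand side | Number |
|---|---|---|
| $\mathsf{Nand}(t{:}\kappa,\ x{:}\beta,\ y{:}\beta',\ z{:}\neg(\beta\wedge\beta'))$ | self if $\kappa=0$, otherwise $nil$ | 8 |
| $\mathsf{Join}(t{:}0,\ x{:}\beta,\ y{:}\beta')$ | self | 4 |
| $\mathsf{Join}(t{:}1,\ x{:}\beta,\ x{:}\beta')$ | $nil$ | 4 |
| $\mathsf{Send}(t{:}\kappa,\ c{:}0,\ x{:}\xi,\ d{:}\mathsf{ref}\langle z\rangle)$ | self if $\kappa=0$, otherwise $nil$ | 6 |
| $\mathsf{Send}(t{:}\kappa,\ c{:}1,\ x{:}\xi,\ d{:}\mathsf{ref}\langle x\rangle)$ | self if $\kappa=0$, otherwise $nil$ | 6 |
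| $\mathsf{Same}(c{:}0,\ d{:}\mathsf{ref}\langle y\rangle,\ e{:}\mathsf{ref}\langle z\rangle)$ | self | 1 |
| $\mathsf{Same}(c{:}1,\ d{:}\mathsf{ref}\langle y\rangle,\ e{:}\mathsf{ref}\langle y\rangle)$ | self | 1 |
| $E^*(c{:}\beta,\ x_1{:}\mathsf{ref}\langle y_1\rangle,\dots,x_n{:}\mathsf{ref}\langle y_n\rangle)$ | self, and also $E(y_1,\dots,y_n)$ if $\beta=1$ | 6 |

Here $\xi$ is one of $0$, $1$, $\mathsf{ref}\langle y\rangle$, and $E$ is one of $\mathsf{Nand}$, $\mathsf{Join}$, $\mathsf{Send}$, of rank $n$.

Each node of a layout will be either a *wire*, which carries a bit, or a *register*, which carries $\mathsf{ref}$. The *value* of a register in a transition is the class of the reference exposed on it. Bit 1 on $t$ deletes an edge. With control bit $c=1$, Send makes $x$ the value of $d$, and Same equates two values. With control bit 0, neither identifies anything.

**Circuits.** Any Boolean condition on finitely many wires can be enforced by Nand edges with private auxiliary wires and a common first tentacle $t$. Compute the characteristic function of the condition on a wire $z$. Then add $\mathsf{Nand}(t,z,z,z')$ and $\mathsf{Nand}(t,z,z',z)$, which force $z=1$. By adding redundant gates, we may assume that the circuit touches all its input wires.

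### Proof of Theorem 2(b)

**Nodes.** We code the actions of Section 3 by bits.

- A bus node $b$ becomes $N\ge1$ wires $b^1,\dots,b^N$, enough to code all bus actions.
- A probe $\hat x$ becomes wires $x^1,\dots,x^K$. Wire $x^j$ carries 1 exactly when the colour is $j$. The handle $x$ remains, as a wire also written $x^0$.
- The node $o$ becomes a nonempty list of wires $o^1,o^2,\dots$ coding the observable actions, together with registers $p_1,\dots,p_q$. Here $q$ is the largest observable arity. These are the observation nodes.

There are also hidden *global registers* $d_{j,h}$, for $1\le j\le K$ and $0\le h\le K$, and $e_i$, for $1\le i\le N$.

**Gadgets.** Each gadget has its own private wire $t$, which is the first tentacle of the edges of its circuit.

The *cell gadget* of an atom between $l$ and $r$ has three parts.

- A circuit requires the bits on its bus and name wires to code the actions of one of the Section 3 productions for that cell. It requires $t=1$ exactly when this production is Take or Claim.
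- It contains $\mathsf{Join}(t,l^i,r^i)$ for all $i$.
- If the atom declares $x$, it contains $\mathsf{Send}(t,x^j,x^h,d_{j,h})$ for all $j,h$.

The *seam* between $l$ and $r$ has a circuit requiring $t=1$ and equal bits on $l$ and $r$. It also contains $\mathsf{Send}(t,t,r^i,e_i)$ for all $i$. It therefore disappears at every step, leaving a gap in the bus.

The *root gadget* on $l$ and $r$ has a private wire $s_\rho$ for each chosen rule. Its circuit requires $t=0$ and exactly one $s_\rho=1$. For that rule, it requires $l$, $r$ and the $o$-wires to code $[\rho,\emptyset]$, $[\rho,I]$ and $a$ respectively.

The root gadget also contains a template for each $\rho$. Let $C_\rho$ be a seam followed by the cell gadgets of $B$, with left end $f$ and right end $g$. The template has its own new register $u^*$ for each node $u$ of $C_\rho$, and an edge $E^*(s_\rho,\tilde u^*)$ for each edge $E(\tilde u)$ of $C_\rho$. The following edges connect it, where $t$ is the root's wire:

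- (W1) $\mathsf{Send}(t,s_\rho,l^i,(f^i)^*)$ and $\mathsf{Same}(s_\rho,e_i,(g^i)^*)$, for all $i$.
- (W2) $\mathsf{Send}(t,s_\rho,u,u^*)$, for each global register $u$ occurring in $C_\rho$.
- (W3) $\mathsf{Same}(s_\rho,d_{j,h},((v_j\sigma)^h)^*)$, for $j\le k$ and all $h$.
- (W4) $\mathsf{Same}(s_\rho,p_i,y_i^*)$ for $i\le|\tilde y|$, and $\mathsf{Send}(t,s_\rho,o^1,p_i)$ for $|\tilde y|<i\le q$.

The layout $U(w)$ consists of the root gadget on $l$ and $b_n$, a seam between $l$ and $b_0$, and the cell gadgets of $w$ from $b_0$ to $b_n$. It is connected and has at most $c(|w|+1)$ edges.

**Consistent choices.** By Fact A, a non-idle transition has no idle edge. Each production used is then determined by the bits on the wires of its edge, and only the circuits constrain these bits. The circuits say precisely that the bits code a consistent non-idle choice on $G(w)$. By Lemma 3, these choices are the matches.

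**Targets.** Fix a match $(\rho,\mu,\iota)$. The root gadget and the unmatched gadgets survive. The seam and the matched gadgets disappear. The Join edges merge the two ends of each matched gadget.

The Send edges of the declarations give $d_{j,h}$ the value $\mu(v_j)^h$ for $j\le k$. The seam gives $e_i$ the value $b_0^i$. The only other Send and Same edges with control bit 1 are (W1)–(W4) for $\rho$.

Only the template of $\rho$ creates edges. It creates one copy of $C_\rho$, in which each node $u$ is replaced by the value of $u^*$.

- By (W1), this copy fills the gap between $l$ and $b_0$.
- By (W2), it uses the existing global registers.
- By (W3), the wires of $v_j\sigma$ are identified with those of $\mu(v_j)$. Hence the wires of $\mu(v_i)$ and $\mu(v_j)$ are merged exactly when $v_i\sigma=v_j\sigma$.

All other nodes of the copy are new and distinct. The target is therefore $U(w')$, with the same $w'$ as in Section 3.

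The label has the code of $a$ on the $o$-wires, bit 0 on each public handle, and $\pi=\sigma$ on $\Gamma(M)$. By (W4), the registers $p_i$ expose $\tilde y$, padded with $o^1$. This is an injective coding of the step label. ∎

## 5. The Fusion Calculus as a rule system

### The calculus

Following [6], processes are
$$P::=0\ \mid\ \alpha.P\ \mid\ P+P\ \mid\ P|P\ \mid\ (x)P\ \mid\ [x{=}y]P\ \mid\ [x{\neq}y]P\ \mid\ X\langle\tilde y\rangle .$$
A *free action* $\alpha$ is an input $u\tilde x$, an output $\bar u\tilde x$, or a fusion $\varphi$. In the first two, $u$ is the *subject* and $\tilde x$ are the *objects*. A fusion is an equivalence relation on names, written as a finite list of equations. Its names $\mathrm n(\varphi)$ are those in non-singleton classes, and $\varphi\setminus W$ makes each name of $W$ a singleton. A *substitutive effect* of $\varphi$ maps each class to one of its members.

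There are finitely many definitions $X(\tilde x)=P_X$, with $\mathrm{fn}(P_X)=\tilde x$ and with every identifier in $P_X$ under a prefix. These express the guarded recursion of [1] in the usual way.

Structural congruence $\equiv$ is generated by α-conversion, unfolding of identifiers, the commutative monoid laws for $|$ and $+$, and the scope laws
$$(x)0\equiv0,\qquad (x)(y)P\equiv(y)(x)P,\qquad (x)(P+Q)\equiv(x)P+(x)Q,$$
$$(x)[\chi]P\equiv[\chi](x)P\quad(x\text{ not in the test }\chi),\qquad P|(z)Q\equiv(z)(P|Q)\quad(z\notin\mathrm{fn}(P)).$$

Transitions are closed under $\equiv$ and are generated by the rules below. An action $\gamma$ is a free action or a bound input or output $(Z)\alpha$.

- **Pref.** $\alpha.P\xrightarrow{\alpha}P$.
- **Sum, Test, Par.** If $P\xrightarrow{\alpha}P'$, then $P+Q\xrightarrow{\alpha}P'$, $[\chi]P\xrightarrow{\alpha}P'$ for true $\chi$, and $P|Q\xrightarrow{\alpha}P'|Q$.
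- **Com.** If $P\xrightarrow{u\tilde x}P'$, $Q\xrightarrow{\bar u\tilde y}Q'$ and $|\tilde x|=|\tilde y|$, then $P|Q\xrightarrow{\{\tilde x=\tilde y\}}P'|Q'$.
- **Pass.** If $P\xrightarrow{\gamma}P'$ and $z\notin\mathrm n(\gamma)$, then $(z)P\xrightarrow{\gamma}(z)P'$.
- **Scope.** If $P\xrightarrow{\varphi}P'$, $z\mathrel\varphi x$ and $z\ne x$, then $(z)P\xrightarrow{\varphi\setminus z}P'\{x/z\}$.
- **Open.** If $P\xrightarrow{(Z)\alpha}P'$, with $Z$ possibly empty, and $z\notin Z$ is an object but not the subject of $\alpha$, then $(z)P\xrightarrow{(zZ)\alpha}P'$.

A *fusion bisimulation* is a symmetric relation $\mathcal B$ with the following property. If $P\mathrel{\mathcal B}Q$ and $P\xrightarrow{\gamma}P'$, with the bound names of $\gamma$ not free in $P$ or $Q$, then $Q\xrightarrow{\gamma}Q'$ for some $Q'$ with $P'\sigma\mathrel{\mathcal B}Q'\sigma$. Here $\sigma$ is a substitutive effect of $\gamma$, or the identity if $\gamma$ is not a fusion. Two substitutive effects differ by a permutation of names, so the choice does not affect bisimilarity.

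*Hyperequivalence* is the largest fusion bisimulation that is closed under all substitutions.

The *moves* of $(\Gamma,P)$ are given by the following table, where $n=|\tilde x|$. The first three kinds are called *proper*.

| Condition | Label | Target |
|---|---|---|
| $P\xrightarrow{(Z)u\tilde x}P'$ and $Z\cap\Gamma=\emptyset$ | $\mathsf{in}_n\langle u,\tilde x\rangle,\ id$ | $(\Gamma\cup Z,P')$ |
| $P\xrightarrow{(Z)\bar u\tilde x}P'$ and $Z\cap\Gamma=\emptyset$ | $\mathsf{out}_n\langle u,\tilde x\rangle,\ id$ | $(\Gamma\cup Z,P')$ |
| $P\xrightarrow{\varphi}P'$ and $\sigma$ is a substitutive effect of $\varphi$ | $\mathsf{tau},\ \sigma$ | $(\Gamma\sigma,P'\sigma)$ |
| $x,y\in\Gamma$ and $x\ne y$ | $\mathsf{env},\ \{x/y\}$ | $(\Gamma\setminus\{y\},P\{x/y\})$ |

### Commitments

A *commitment* is an expression $(W)\alpha.Q$, where $W$ is a finite set of bound names. It is taken up to renaming of $W$, and $W$ is always chosen fresh. Define $\mathcal K(P)$ as follows.

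- $\mathcal K(0)=\emptyset$, $\mathcal K(\alpha.P)=\{(\emptyset)\alpha.P\}$, and $\mathcal K(P+Q)=\mathcal K(P)\cup\mathcal K(Q)$.
- $\mathcal K([\chi]P)$ is $\mathcal K(P)$ if $\chi$ is true, and is empty otherwise.
- $\mathcal K(X\langle\tilde y\rangle)=\mathcal K(P_X\{\tilde y/\tilde x\})$.
- $\mathcal K((z)P)=\{(zW)\alpha.Q:(W)\alpha.Q\in\mathcal K(P)\}$.
- $\mathcal K(P_1|P_2)$ consists of the following commitments and their symmetric versions:
  - $(W)\alpha.(Q|P_2)$, for $(W)\alpha.Q\in\mathcal K(P_1)$;
  - $(W_1W_2)\{\tilde x=\tilde y\}.(Q_1|Q_2)$, for $(W_1)u\tilde x.Q_1\in\mathcal K(P_1)$ and $(W_2)\bar u\tilde y.Q_2\in\mathcal K(P_2)$ with $u$ free and $|\tilde x|=|\tilde y|$.

By guardedness, $\mathcal K(P)$ is well defined and finite.

Let $W\cap\Gamma=\emptyset$. A *firing* of $(W)\alpha.Q$ under $\Gamma$ is a pair $(\omega,\sigma)$ of one of two kinds.

- If $\alpha$ is an input or output with subject in $\Gamma$, then $\omega$ is the corresponding $\mathsf{in}$ or $\mathsf{out}$ observation, and $\sigma=id$.
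- If $\alpha=\varphi$, then $\omega=\mathsf{tau}$, and $\sigma$ is a substitutive effect of $\varphi$ with $\Gamma\sigma\subseteq\Gamma$.

The label of the firing is $(\omega,\sigma|_\Gamma)$. Its target is $(\Gamma',(W')(Q\sigma))$, where $\Gamma'=\Gamma\sigma\cup\mathrm n(\omega)$ and $W'=W\sigma\setminus\Gamma'$.

**Lemma 4.** Up to $\equiv$ on targets, the proper moves of $(\Gamma,P)$ are exactly the firings of members of $\mathcal K(P)$.

*Proof.* Let $\simeq$ be the equivalence on commitments generated by $\equiv$ on continuations and by $(zW)\alpha.Q\simeq(W)\alpha.(z)Q$ for $z\notin\mathrm n(\alpha)$. Equivalent commitments have the same firings, up to $\equiv$ on targets.

*Step 1: congruent processes have the same commitments modulo $\simeq$.* Each clause defining $\mathcal K$ respects $\simeq$ and $\equiv$; the clause for $|$ uses the last scope law. It therefore suffices to check the axioms.

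For associativity of $|$, both sides list the commitments of single components and the communications of pairs of components.

For $P|(z)Q\equiv(z)(P|Q)$, the commitments that involve $Q$ agree, because $z$ cannot be the subject of a communication with $P$. Those that involve only $P$ are $(W)\alpha.(P'|(z)Q)$ and $(zW)\alpha.(P'|Q)$. These are equivalent because $z\notin\mathrm n(\alpha)$.

For the other axioms, the definition gives the same commitments on both sides, up to $\equiv$ on continuations.

*Step 2: transitions.* Call an idempotent substitution $\theta$ a *resolution* of $(W,\varphi)$ if:

- the set $\mathrm{dom}\,\theta$ of names it moves is contained in $W$;
- it sends each name to a $\varphi$-equivalent name;
- no name of $W\setminus\mathrm{dom}\,\theta$ is $\varphi$-equivalent to another name outside $\mathrm{dom}\,\theta$.

We claim that, modulo $\simeq$ and $\equiv$, the transitions of $P$ are exactly the following.

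(A) $P\xrightarrow{(W)\alpha}Q$, for an input or output commitment $(W)\alpha.Q$ in which $W$ consists of objects other than the subject.

(B) $P\xrightarrow{\varphi\setminus W}(W\setminus\mathrm{dom}\,\theta)(Q\theta)$, for a commitment $(W)\varphi.Q$ and a resolution $\theta$.

Every transition has one of these forms, by rule induction:

- Pref, Sum, Test, Par and Com follow the clauses of $\mathcal K$. Par uses the last scope law.
- Closure under $\equiv$ is Step 1.
- Open adds $z$ to $W$.
- Pass moves $(z)$ into the continuation in case (A).
- Pass adds $z$ to $W$ and keeps $\theta$ in case (B). This is still a resolution: $z$ is equivalent to no other name outside $W$ by the side condition, and to no name of $W\setminus\mathrm{dom}\,\theta$ by the induction hypothesis.
- Scope adds $z$ to $W$ and replaces $\theta$ by $\theta\{x/z\}$.

Conversely, let $(W)\alpha.Q\in\mathcal K(P)$. Induction on the definition of $\mathcal K$, using the scope laws, gives $P\equiv(W)P_0$ with $P_0\xrightarrow{\alpha}Q$. For (A), apply Open to the bound objects and Pass to any other names of $W$. For (B), apply Scope to each $z\in\mathrm{dom}\,\theta$ with $x=z\theta$, and then Pass to the rest of $W$.

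*Step 3: moves.* Case (A) gives exactly the input and output firings.

In case (B), let $\sigma_0$ be a substitutive effect of $\varphi\setminus W$. If a class of $\varphi$ contains a free name, $\theta$ sends all its bound members to free members. If a class lies inside $W$, $\theta$ collapses it to one member. Hence $\sigma=\theta\sigma_0$ is a substitutive effect of $\varphi$ with $\Gamma\sigma\subseteq\Gamma$, and the move is the corresponding firing.

Conversely, a firing $\sigma$ arises in this way from $\theta=\sigma|_W$ and $\sigma_0=\sigma|_\Gamma$. ∎

In particular, for $\Gamma=\emptyset$ and the fragment of [1], the moves are the reductions of [1], up to $\equiv$.

### The rules

A *thread* is a process whose top operator is a prefix, sum, test or identifier. Its *skeleton* $\hat S$ is obtained by replacing the successive free name occurrences of $S$ by distinct standard names $\tilde x$. Thus $S=\hat S\{\tilde y/\tilde x\}$ for a unique $\tilde y$. Substitution does not change skeletons.

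Let $\mathcal S$ be the finite set of skeletons of the thread subterms of the given processes and of the bodies $P_X$. Let $\mathcal C$ consist of the processes all of whose thread subterms have skeletons in $\mathcal S$. This class is closed under substitution, $|$ and scope. By induction on $\mathcal K$, it contains the continuations of the commitments of its members. So it is closed under transitions, up to $\equiv$.

With bound names chosen distinct and fresh, define words of atoms by
$$\mathrm w(0)=\text{the empty word},\qquad \mathrm w(P|Q)=\mathrm w(P)\,\mathrm w(Q),$$
$$\mathrm w((x)P)=\mathsf{priv}(x)\,\mathrm w(P),\qquad \mathrm w(S)=L_{\hat S}(\tilde y).$$
Let $\mathrm w(\Gamma,P)$ be $\mathrm w(P)$ preceded by $\mathsf{pub}(x)$ for each $x\in\Gamma$.

Conversely, a state $M$ with private names $Z$ and threads $S_1,\dots,S_n$ denotes the configuration
$$\mathrm{cf}(M)=(\Gamma(M),\ (Z)(S_1|\cdots|S_n)).$$
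Up to $\equiv$, we have $\mathrm{cf}(\mathrm w(\Gamma,P))=(\Gamma,P)$.

We now define the rule system $\mathcal R$. Make the following choices in all possible ways.

1. Choose a state $H$ consisting of one or two thread atoms and the declarations of their names. Write $\mathrm{cf}(H)=(\Gamma_H,(Z)T)$.
2. Choose $(W)\alpha.Q\in\mathcal K(T)$.
3. Choose a firing $(\omega,\sigma)$ of $(ZW)\alpha.Q$ under $\Gamma_H$ such that $\mathrm n(H)\sigma\subseteq\mathrm n(H)$.

If the target of this firing is $(\Gamma',(W')(Q\sigma))$, include the rule
$$\bigl(H,\ \sigma|_{\mathrm n(H)},\ \omega,\ \mathrm w(\Gamma',(W')(Q\sigma))\bigr),$$
keeping the names $W'$ unchanged. Also include the *environment rule*
$$\bigl(\{\mathsf{pub}(x),\mathsf{pub}(y)\},\ \{x/y\},\ \mathsf{env},\ \{\mathsf{pub}(x)\}\bigr).$$

The three conditions on rules follow from the definitions of $\Gamma'$ and $W'$. There are finitely many choices up to renaming, and all admissible representatives are included. So $\mathcal R$ is a finite rule system. Each pattern of equalities among the arguments of the threads has its own $H$; this is how match and mismatch are decided.

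**Lemma 5.** The steps of $M$ and the moves of $\mathrm{cf}(M)$ match each other, with equal labels and with targets related by $\mathrm{cf}$ up to $\equiv$.

*Proof.* For environment moves this is immediate.

Let $Z_M$ be the private names of $M$. By the clause for $|$, the commitments of $(Z_M)(S_1|\cdots|S_n)$ are, up to $\simeq$, those of the form $(Z_MW)\alpha.(Q|T')$. Here $(W)\alpha.Q\in\mathcal K(T)$, the process $T$ consists of one or two of the threads, and $T'$ consists of the others.

Let $H$ consist of the atoms of $T$ and the declarations of their names, and write $M=H\uplus R$. All names of $\alpha$ lie in $\mathrm n(H)\cup W$. Hence the firings of this commitment under $\Gamma(M)$ are the firings used to define $\mathcal R$, except for the extra condition $\mathrm n(H)\sigma\subseteq\mathrm n(H)$. That condition loses nothing, since changing the representative of a class of bound names only α-converts the target.

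No name of $W$ occurs in $T'$. The target of the firing is therefore $\mathrm{cf}(B\uplus R\sigma)$ up to $\equiv$, where $B$ is the right-hand side of the rule. Lemma 4 completes the proof. ∎

## 6. Proof of Theorem 1

Apply Theorem 2 to $\mathcal R$. The compact translation is $G(\mathrm w(\Gamma,P))$, and the universal translation is $U(\mathrm w(\Gamma,P))$. The size bounds are those of Theorem 2.

**Exactness.** This is Theorem 2 combined with Lemma 5.

**Full abstraction.** The idle transition is a self-loop on every graph, and its label is not the code of a move. The coding of moves is injective. By exactness, $[\![P]\!]_\Gamma$ and $[\![Q]\!]_\Gamma$ are therefore bisimilar if and only if $(\Gamma,P)\approx(\Gamma,Q)$, where $\approx$ is bisimilarity for moves. Note that $\approx$ is invariant under permutations of names.

The pairs $((\Gamma,P),(\Gamma,Q))$ with $P$ and $Q$ hyperequivalent form a bisimulation for moves. Proper moves are matched because hyperequivalence is a fusion bisimulation. Environment moves are matched because it is closed under substitution.

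Conversely, put $P\mathrel{\mathcal B}Q$ if $(\Gamma,P)\approx(\Gamma,Q)$ for some $\Gamma$. Suppose $P\xrightarrow{\gamma}P'$, with the bound names of $\gamma$ not free in $P$ or $Q$. After permuting the names of $\Gamma$ that are not free in $P$ or $Q$, we may assume that these bound names avoid $\Gamma$. The transition then gives a move, which $(\Gamma,Q)$ matches.

The label of this move determines $\gamma$: a fusion is the kernel of $\sigma$, and the bound objects are those outside $\Gamma$. Thus $\mathcal B$ is a fusion bisimulation.

An environment move is determined by its label. So $\mathcal B$ is closed under identifying two free names, and it is also closed under permutations. On a finite set of names, every substitution is a composite of these. Hence $\mathcal B$ is contained in hyperequivalence.

If the environment rule is omitted, the same proof gives full abstraction for fusion bisimilarity.

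**No transactions.** As in [1], read a graph as a goal and a production as the clause
$$L(a_1(x_1,\tilde y_1),\dots,a_n(x_n,\tilde y_n))\leftarrow F .$$
Our productions are total, so every argument of every head is a compound term.

Call a derivation from a layout a *round* if it resolves each atom of that layout exactly once and does nothing else. A round solves one equation $u=a(x,\tilde y)$ for each tentacle, where $u$ is the node of the tentacle. The clause variables are fresh. So these equations are solvable exactly when tentacles on the same node have the same function symbol.

The most general unifier then makes precisely the identifications of Section 2. Thus rounds are exactly the non-idle transitions, and their answer substitutions record the labels. In particular, every sequence of transitions is an SLD derivation.

Conversely, take a nonempty SLD derivation from a layout to a goal without function symbols. Some atom of the layout is resolved, so all its variables become bound to compound terms. Any atom of the layout that shares one of these variables must also be resolved. Otherwise it would survive in the final goal and contain a function symbol. By connectedness, every atom of the layout is resolved.

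The switching lemma [18] says that consecutive steps resolving different atoms of the same goal may be exchanged, changing the result only by a renaming. Use it to move the steps on the original atoms to the front. They form a round, which ends in another layout. Induction on the length of the derivation decomposes the whole derivation into rounds. ∎

Goals that contain function symbols are intermediate and may be dead ends. No control mechanism is needed to prevent them from producing an incorrect goal without function symbols.

## 7. Limits on any translation

The results of this section hold for arbitrary sets of productions, finite or infinite.

Designate some productions as *successful*. A graph *may succeed* if some computation from it uses one. A process whose only free name is $ok$ *may succeed* if it reduces, in zero or more steps, to a process that can output on $ok$. A translation $T$ *respects success* if, for such processes, $P$ may succeed exactly when $T(P)$ may.

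A *homomorphism* of graphs maps nodes to nodes and edges to edges, preserving labels and attachments.

**Lemma 6.** Suppose every edge of $G'$ lies in the image of some homomorphism from $G$. If $G'$ may succeed, then so may $G$.

*Proof.* Let $h:G\to G'$ be a homomorphism, and take a transition of $G'$. Give each edge $e$ of $G$ the production chosen for $h(e)$. Tentacles that meet in $G$ also meet in $G'$. So this choice is consistent, and each identification it makes maps to one made in $G'$.

Hence $h$ induces a homomorphism between the targets. It maps the edges produced by $e$ onto those produced by $h(e)$.

In a successful computation of $G'$, the edge that uses a successful production descends from an initial edge. Choose $h$ with that edge in its image, and lift the computation step by step. ∎

**Theorem 7.**

(a) No translation that respects success is homomorphic for $|$, even below a top-level context. More precisely, let $P=\bar x\mid x.x.\overline{ok}$. It is impossible that $T((x)P)=C|F$ and $T((x)(P|P))=C|F|F'$, where $F'$ is a copy of $F$ with some nodes not occurring in $C$ renamed apart.

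(b) If $T$ respects success, then $T((x)(\bar x\mid x.\overline{ok}))$ is not obtained from $T((x)(y)(\bar x\mid y.\overline{ok}))$ by identifying nodes. So a translation that commutes with substitution cannot treat scope as mere hiding.

(c) Let $\tau$ be the identity fusion. Suppose the non-idle transitions of $G$, with labels ignored, are strongly bisimilar to the reductions of $\tau.0|\cdots|\tau.0$. Then any two non-idle transitions of $G$ have a non-idle edge in common.

*Proof.* (a) The process $(x)(P|P)$ may succeed, and $(x)P$ may not. The two evident copies of $C|F$ cover $C|F|F'$. This contradicts Lemma 6.

(b) The first process may succeed, and the second may not. An identification of nodes is a homomorphism that is onto on edges. Apply Lemma 6.

(c) Suppose two transitions have disjoint nonempty sets $E_1$ and $E_2$ of non-idle edges. A node that carries a non-$\epsilon$ action in transition $i$ is attached only to edges of $E_i$. The union of the two choices is therefore consistent, and gives a transition $G\to G_{12}$.

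Let $G\to G_1$ be the first transition. It keeps the edges of $E_2$. It neither merges nor adds tentacles to a node attached only to those edges. So the second choice is still consistent in $G_1$. Performing it makes, in total, the same replacements and identifications as the union. Thus $G\to G_1\to G_{12}$.

If the source has $n$ components, bisimilarity forces the longest non-idle computation from $G_{12}$ to have length both $n-1$ and $n-2$. This is a contradiction. ∎

Part (c) explains why [1] needs its external restriction: there, independent reductions can use disjoint sets of edges. It does not show that every edge must take part in every transition. Whether the number of participating edges can be made small is left open.
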